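\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pspace}{\mathscr{P}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\Types}{\mathcal{P}}
\newcommand{\TInt}{\mathcal{T}}
\newcommand{\PT}{\mathsf{X}}
\newcommand{\NN}{{N,n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bnu}{\boldsymbol{\nu}}

\allowdisplaybreaks

\begin{document}
\title{Default Clustering in Large Pools: A Short Proof of the Large Deviations Principle}
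\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the large deviations principle of Spiliopoulos and Sowers for the default rate in a large heterogeneous pool exposed to contagion and to systematic risk. Given the systematic factor, the default times have an explicit joint density. Estimating this density near a single measure gives both bounds directly, without an auxiliary Sanov theorem, Varadhan's lemma or a conditional large deviations principle. The argument allows the intensities to vanish. It shows that the original statement must exclude one degenerate family of pools, in which even the first default is exponentially unlikely, and it proves the statement for all other pools.
\end{abstract}

\maketitle

\section{Introduction}

The worst losses of a credit portfolio come from defaults that arrive together. Firms may fail together because they depend on the same economy, or because each failure weakens the survivors. The model of \cite{GSS} contains both mechanisms. Every name has its own square-root default intensity, which moves with a common factor and jumps up whenever another name defaults.

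In \cite{SS}, Spiliopoulos and Sowers identify the exponential rate at which atypical default rates become unlikely as such a pool grows. The rate is obtained by minimizing the sum of a nonlinear relative entropy and the Freidlin--Wentzell action of the factor. This is Theorem 3.10 of \cite{SS} (we follow the numbering of the arXiv version), and the purpose of the present paper is to prove it more simply.

The original proof has three stages. The first and longest is a Sanov theorem for independent names of different types, which rests on a variational formula for the entropy of stochastic kernels. The second introduces contagion through Varadhan's lemma. It treats a log-likelihood ratio as bounded, which can fail if the initial intensities approach zero. The third, which is presented as a sketch, combines a large deviations principle for a fixed path of the factor with the one for the factor itself. The result is reviewed in \cite{Survey}, and we know of no other proof.

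We replace these stages by one local computation. Given the factor, the joint density of the default times is a product of $N$ single-name densities, which depend on the other names only through the empirical measure. Near a fixed measure and a fixed path of the factor, this dependence can be frozen. The upper bound then follows from Chebyshev's inequality and the inequality of arithmetic and geometric means. The lower bound follows from one change of measure and the weak law of large numbers. Both estimates are uniform in the path of the factor, so they can simply be multiplied by the probability of that path. Vanishing intensities are handled by the inequality $j!\ge (j/e)^j$.

Several ingredients are borrowed. The single-name density comes from the affine transform of \cite{DPS}, as it does in \cite[Lemma 4.1]{SS}. The product form of the likelihood is stated in \cite[Section 5.2]{SS} for pools without a factor, and we derive it from the classical likelihood of a point process \cite{Jacod}. The Chebyshev and tilting arguments are those of the classical theorems of Cram\'er and Sanov \cite{DZ}. In \cite{DRST,DT}, the authors use likelihoods to study pools whose intensities are deterministic functions of the loss. In \cite{BC}, the authors treat interacting diffusions with a small common noise. Markov jump processes with vanishing rates are studied in \cite{AAPR}, where the first jumps are required to have subexponential cost; condition \eqref{E:seed} below is the analogue for our model. The small noise principle for the factor alone is essentially that of \cite{CF}, and it is an input here just as it is in \cite{SS}.

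One correction to the statement cannot be avoided. The hypotheses of \cite{SS} admit pools in which nothing ever defaults although the proposed rate function is finite at positive losses. We determine exactly which pools must be excluded, and prove the theorem for all the others.

Section \ref{S:Model} recalls the model and Section \ref{S:Main} states the results. The proof of the large deviations principle occupies Section \ref{S:Proof}. Section \ref{S:Complements} settles three side questions about the hypotheses and the form of the statement, and Section \ref{S:Conclusion} concludes.

\section{Model and assumptions}\label{S:Model}

Let $V,W^1,W^2,\dots$ be standard Brownian motions and $\ee_1,\ee_2,\dots$ standard exponential variables, all independent. A pool of $N$ names evolves according to
\begin{equation}\label{E:main}
\begin{aligned}
d\lambda^\NN_t&=-\alpha_\NN(\lambda^\NN_t-\bar\lambda_\NN)dt+\sigma_\NN\sqrt{\lambda^\NN_t}\,dW^n_t+\beta^C_\NN dL^N_t+\eps_N\beta^S_\NN\lambda^\NN_t dX_t,\\
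dX_t&=b(X_t)dt+\kappa(X_t)dV_t,\qquad \lambda^\NN_0=\lambda_{\circ,N,n},\qquad X_0=x_\circ,\\
L^N_t&=\frac1N\sum_{n=1}^N\chi_{\{\tau^N_n\le t\}},\qquad
\tau^N_n=\inf\Big\{t\ge0:\int_0^t\lambda^\NN_sds\ge\ee_n\Big\}.
\end{aligned}
\end{equation}
As in \cite{SS}, the equation for $X$ is assumed to have a unique strong solution. The whole system then has one, with nonnegative intensities \cite[Proposition 3.3]{GSS}. We fix a horizon $T<\infty$, put $X^N=\eps_NX$, and write $\|\cdot\|$ for the supremum norm (the larger of the two norms for a pair of paths).

The \emph{type} of name $n$ is $\pp^\NN=(\alpha_\NN,\bar\lambda_\NN,\sigma_\NN,\beta^C_\NN,\beta^S_\NN,\lambda_{\circ,N,n})$, which we shorten to $\pp_n$. A generic type is written $\pp=(\alpha,\bar\lambda,\sigma,\beta^C,\beta^S,\lambda_\circ)$.

\begin{assumption}\label{A:types}
For some $K<\infty$, all types lie in $\Types=[0,K]^4\times[-K,K]\times[0,K]$, and $U_N=\frac1N\sum_n\delta_{\pp_n}$ converges weakly to a probability measure $U$.
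\end{assumption}

\begin{assumption}\label{A:factor}
Either $\eps_N=0$ for all $N$, or $N\eps_N^{2\zeta}\to c\in(0,\infty)$ for some $\zeta\in(0,1]$ and the following hold.
\begin{enumerate}
\item As $\eps\downarrow0$, the functions $b_\eps(x)=\eps b(x/\eps)$ and $\kappa_\eps(x)=\eps^{1-\zeta}\kappa(x/\eps)$ converge uniformly on bounded sets to continuous functions $\bar b$ and $\bar\kappa$.
\item For each $u\in L^2[0,T]$ the equation
\begin{equation}\label{E:skeleton}
\psi(t)=\int_0^t\big[\bar b(\psi(s))+\bar\kappa(\psi(s))u(s)\big]ds
\end{equation}
has a unique solution $\Gamma(u)\in C[0,T]$, and $\Gamma$ is continuous on each closed ball of $L^2[0,T]$ with the weak topology.
\end{enumerate}
\end{assumption}

These hypotheses are contained in Assumptions 2.1, 2.2, 3.6 and 3.7 and Theorem 3.10 of \cite{SS}. We shall not need the tightness Assumption 3.8 of that paper.

\section{Problem formulation and main results}\label{S:Main}

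Throughout, a large deviations principle (LDP) has speed $N$, and it includes the assertion that the rate function has compact level sets.

\subsection{The rate function}

The cost of a path $\psi$ of the factor is
\[
J(\psi)=\frac1cJ_X(\psi),\qquad J_X(\psi)=\inf\Big\{\frac12\int_0^Tu(s)^2ds:\ \Gamma(u)=\psi\Big\}.
\]
If $\eps_N\equiv0$, we set instead $J(0)=0$ and $J=\infty$ elsewhere. In both cases, a path of finite cost is absolutely continuous and starts at $0$.

A \emph{profile} is a Borel map $\varphi:\Types\times[0,T]\to[0,1]$ such that each $\varphi(\pp)=\varphi(\pp,\cdot)$ is nondecreasing, absolutely continuous and zero at time $0$. It prescribes the fraction of each type that has defaulted, and the resulting loss is $\bar\varphi(t)=\int\varphi(\pp,t)U(d\pp)$. A name of type $\pp$ which is exposed to $\bar\varphi$ and $\psi$, and driven by a Brownian motion $W$, has intensity and default density
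\begin{equation}\label{E:reference}
\begin{aligned}
d\lambda_t&=-\alpha(\lambda_t-\bar\lambda)dt+\sigma\sqrt{\lambda_t}\,dW_t+\beta^Cd\bar\varphi(t)+\beta^S\lambda_td\psi(t),\qquad\lambda_0=\lambda_\circ,\\
f^\pp_{\bar\varphi,\psi}(t)&=\BE\Big[\lambda_te^{-\int_0^t\lambda_sds}\Big].
\end{aligned}
\end{equation}
With the usual conventions for relative entropy, let
\[
g(\xi,f)=\int_0^T\dot\xi(t)\ln\frac{\dot\xi(t)}{f(t)}\,dt+(1-\xi(T))\ln\frac{1-\xi(T)}{1-\int_0^Tf(t)dt}.
\]
The rate function of \cite{SS} is
\begin{equation}\label{E:rate}
I(\ell)=\inf\Big\{\int_\Types g\big(\varphi(\pp),f^\pp_{\bar\varphi,\psi}\big)U(d\pp)+J(\psi):\ \varphi\text{ a profile},\ \bar\varphi(T)=\ell,\ J(\psi)<\infty\Big\}.
\end{equation}
We call the expression being minimized the \emph{cost} of $(\varphi,\psi)$.

\subsection{Main result}

A name can be the first to default only if $a(\pp)=\lambda_\circ+\alpha\bar\lambda$ is positive. Let $a_N=\max_na(\pp^\NN)$ and consider the condition
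\begin{equation}\label{E:seed}
\lim_{N\to\infty}\frac1N\ln a_N=0.
\end{equation}
Since $a_N\ge\int a\,dU_N\to\int a\,dU$, this holds automatically unless $\lambda_\circ=\alpha\bar\lambda=0$ for $U$-almost every type.

\begin{definition}
The pool is \emph{dormant} if \eqref{E:seed} fails and $U\{\beta^C>0\}>0$.
\end{definition}

\begin{theorem}\label{T:main}
Let Assumptions \ref{A:types} and \ref{A:factor} hold. Unless the pool is dormant, $L^N_T$ satisfies the LDP with rate function $I$.
\end{theorem}

This is Theorem 3.10 of \cite{SS}, and for $\eps_N\equiv0$ it is Theorem 3.1 and Corollary 3.2 there. Dormant pools are not excluded in \cite{SS}, but every one of them is a counterexample.

\begin{proposition}\label{P:dormant}
Let Assumptions \ref{A:types} and \ref{A:factor} hold. If the pool is dormant, the large deviations lower bound with rate $I$ fails for the open set $(0,\infty)$.
\end{proposition}

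In \cite{SS} the infimum \eqref{E:rate} is written over profiles that are also continuous in the type. This makes no difference, except possibly at one point. Let $w(\pp)=a(\pp)+\beta^C$ and $\ell^*=U\{w>0\}$.

\begin{proposition}\label{P:smooth}
The infimum \eqref{E:rate} can be restricted to profiles that are finite sums $\sum_j\pi_j(\pp)\xi_j(t)$, with $\pi_j$ smooth and $\xi_j$ absolutely continuous, unless $\ell=\ell^*$ and $\chi_{\{w>0\}}$ is not $U$-a.e.\ equal to a continuous function.
\end{proposition}

The exception requires a positive fraction of types that can never default. If the two infima do differ there, then \eqref{E:rate} is the correct one, by Theorem \ref{T:main} and the uniqueness of rate functions. Thus we obtain the statement of \cite{SS} in every case in which it is true.

\section{Proof of the large deviations principle}\label{S:Proof}

We compute the joint density of the default times in Subsection \ref{SS:density}, estimate it from above and below in Subsections \ref{SS:upper} and \ref{SS:lower}, and conclude in Subsection \ref{SS:end}.

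Let $\TInt=[0,T]\cup\{\star\}$, where the isolated point $\star$ stands for survival beyond $T$. Let $m$ be Lebesgue measure on $[0,T]$ plus a unit mass at $\star$. The space $\PT=\Types\times\TInt$ is compact, and so is the space $\Pspace(\PT)$ of probability measures on it, on which we fix a metric for weak convergence. The $\TInt$-marginal of $\nu\in\Pspace(\PT)$ is denoted by $\bar\nu$. For $\bt\in\TInt^N$ put
\[
\nu_\bt=\frac1N\sum_{n=1}^N\delta_{(\pp_n,t_n)},\qquad\text{and let}\qquad\bnu^N=\nu_{\btau},
\]
where $\btau$ is the vector of default times, with those exceeding $T$ replaced by $\star$.

\subsection{The density of the default times}\label{SS:density}

We first remove the $dX$ term by an integrating factor. Given a type $\pp$, a measure $\nu\in\Pspace(\PT)$ and a pair $z=(x,v)$ of continuous paths, define on $[0,T]$
\[
Z_s=\exp\big[\beta^Sx_s-\tfrac12(\beta^S)^2v_s-\alpha s\big],\qquad
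A(ds)=\lambda_\circ\delta_0(ds)+\alpha\bar\lambda\,ds+\beta^C\bar\nu(ds),
\]
and consider
\begin{equation}\label{E:y}
\lambda_t=Z_ty_t,\qquad y_t=\int_{[0,t]}\frac{A(ds)}{Z_s}+\sigma\int_0^t\sqrt{y_s/Z_s}\,dW_s.
\end{equation}
By It\^o's product rule, $\lambda^\NN$ has this form with $\nu=\bnu^N$ and $z=z^N:=(X^N,\langle X^N\rangle)$. The intensity \eqref{E:reference} has this form with $\bar\nu(ds)=d\bar\varphi(s)$ and $z=(\psi,0)$.

For $0\le s\le t\le T$, let $\theta_t(s)$ solve the Riccati equation
\begin{equation}\label{E:riccati}
\partial_s\theta_t(s)=\frac{\sigma^2}{2Z_s}\theta_t(s)^2-Z_s,\qquad\theta_t(t)=0.
\end{equation}
The solution exists on all of $[0,t]$, since it stays between $0$ and $\int_s^tZ$. Linearizing \eqref{E:riccati} gives
\[
k(s,t):=\frac{\partial_t\theta_t(s)}{Z_s}=\frac{Z_t}{Z_s}\exp\Big[-\sigma^2\int_s^t\frac{\theta_t(s')}{Z_{s'}}ds'\Big].
\]
Thus $k$ is jointly continuous in $(\pp,z,s,t)$, and it is bounded away from $0$ and $\infty$ when $z$ stays bounded. Define
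\begin{equation}\label{E:f}
\begin{gathered}
r(t)=\lambda_\circ k(0,t)+\alpha\bar\lambda\int_0^tk(s,t)ds+\beta^C\int_{[0,t)}k(s,t)\bar\nu(ds),\\
f_{\nu,z}(\pp,t)=r(t)e^{-\int_0^tr}\quad(0\le t\le T),\qquad f_{\nu,z}(\pp,\star)=e^{-\int_0^Tr}.
\end{gathered}
\end{equation}
For each $\pp$, the function $f_{\nu,z}(\pp,\cdot)$ is a probability density with respect to $m$.

\begin{lemma}\label{L:single}
\begin{enumerate}
\item[(a)] Let $\nu$ and $z$ be deterministic, with $\bar\nu$ finitely supported or absolutely continuous on $[0,T]$, and let $\lambda$ solve \eqref{E:y}. Then $\BE[e^{-\int_0^T\lambda}]=f_{\nu,z}(\pp,\star)$, and $\BE[\lambda_{t-}e^{-\int_0^t\lambda}]=f_{\nu,z}(\pp,t)$ for $0<t\le T$.
\item[(b)] For each $R$ there is a $C\ge1$ such that, for $\|z\|\le R$ and all $\nu$, $\pp$ and $t\in[0,T]$, we have $f_{\nu,z}(\pp,\star)\ge C^{-1}$ and
\[
C^{-1}\big(\lambda_\circ+\alpha\bar\lambda t+\beta^C\bar\nu[0,t)\big)\le f_{\nu,z}(\pp,t)\le C\big(\lambda_\circ+\alpha\bar\lambda t+\beta^C\bar\nu[0,t)\big).
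\]
\item[(c)] If $\bar\nu$ has no atom in $[0,T]$, then $f_{\nu,z}$ is continuous, and $f_{\nu',z'}\to f_{\nu,z}$ uniformly on $\PT$ as $(\nu',z')\to(\nu,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By It\^o's formula and \eqref{E:riccati},
\[
M_s=\exp\Big[-\theta_t(s)y_s-\int_{(s,t]}\frac{\theta_t}{Z}\,dA-\int_0^s\lambda\Big],\qquad0\le s\le t,
\]
is a local martingale, and it is bounded by $1$. Since $\theta_t(s)/Z_s=\int_s^tk(s,\cdot)$, Fubini's theorem gives $M_0=e^{-\int_0^tr}$. Hence $\BE[e^{-\int_0^t\lambda}]=e^{-\int_0^tr}$. Now take left derivatives in $t$, using that $r$ is left-continuous and $\BE\|\lambda\|<\infty$.

(b) This follows from the two-sided bound on $k$.

(c) Let $(\nu_j,z_j,\pp'_j,t_j)\to(\nu,z,\pp,t)$ with $t\in[0,T]$. As $\bar\nu\{t\}=0$, the restriction of $\bar\nu_j$ to $[0,t_j)$ converges weakly to that of $\bar\nu$ to $[0,t)$. By the continuity of $k$, the corresponding values of $r$ converge. By bounded convergence, so do the integrals of $r$. Hence $f_{\nu_j,z_j}(\pp'_j,t_j)\to f_{\nu,z}(\pp,t)$, and the same holds for $t=\star$. Both claims follow because $\PT$ is compact.
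\end{proof}

\begin{lemma}\label{L:joint}
Given $V$, the vector $\btau$ has density $\prod_{n=1}^Nf_{\nu_\bt,z^N}(\pp_n,t_n)$ with respect to $m^{\otimes N}(d\bt)$.
\end{lemma}

\begin{proof}
Condition on $V$. This fixes $z^N$ and leaves the law of the $W^n$'s and $\ee_n$'s unchanged. For $\bt\in\TInt^N$, let $\lambda^n[\bt]$ solve \eqref{E:y} with data $(\pp_n,\nu_\bt,z^N,W^n)$.

We choose versions as follows. For an equation with weak existence and pathwise uniqueness, every solution is almost surely one and the same Borel function of its initial state and its Brownian motion \cite{Kallenberg}. Apply this to the pair $(t,y_t)$ between consecutive defaults, and paste the pieces together. Then $\lambda^n[\bt]$ is Borel in $(\bt,W^n)$, its values before time $s$ depend on $\bt$ only through the defaults before $s$, and $\lambda^\NN=\lambda^n[\btau]$ almost surely.

Now condition on the $W^n$'s as well. At time $s=0$, and at each default time $s$, the unspent thresholds $\ee_n-\int_0^s\lambda^\NN$ of the survivors are independent standard exponentials, by lack of memory. So the next default is that of the survivor $n$, at time $t$, with density
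\[
\lambda^n_{t-}[\bt]\exp\Big[-\sum_{i\text{ alive}}\int_s^t\lambda^i[\bt]\Big].
\]
The exponential alone, with $t=T$, is the probability of no further default. Multiplying over the successive defaults, we find that $\btau$ has density
\[
\prod_{n:\,t_n\ne\star}\lambda^n_{t_n-}[\bt]\,e^{-\int_0^{t_n}\lambda^n[\bt]}\prod_{n:\,t_n=\star}e^{-\int_0^T\lambda^n[\bt]}.
\]
For fixed $\bt$ the $n$-th factor depends on $W^n$ only, so the factors are independent. Their expectations are given by Lemma \ref{L:single}(a).
\end{proof}

For $\nu\in\Pspace(\PT)$ and $\psi\in C[0,T]$, let $\mu_{\nu,\psi}\in\Pspace(\PT)$ have density $f_{\nu,(\psi,0)}$ with respect to $U\otimes m$. Writing $H$ for relative entropy, put
\[
\bar H(\nu,\psi)=\begin{cases}H(\nu,\mu_{\nu,\psi})&\text{if the $\Types$-marginal of $\nu$ is $U$,}\\ \infty&\text{otherwise.}\end{cases}
\]

In the next two subsections $(\nu,\psi)$ is fixed. We abbreviate $z=(\psi,0)$, $f=f_{\nu,z}$, $\mu=\mu_{\nu,\psi}$ and $\bar H=\bar H(\nu,\psi)$, and we take $C$ from Lemma \ref{L:single}(b) with $R=\|\psi\|+1$. For $\rho\in(0,1)$, let $B_\rho$ be the open ball of radius $\rho$ around $\nu$. The quantity to be estimated is the deterministic integral
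\[
\Pi_N(\rho,z')=\int_{\{\bt:\,\nu_\bt\in B_\rho\}}\prod_{n=1}^Nf_{\nu_\bt,z'}(\pp_n,t_n)\,m^{\otimes N}(d\bt).
\]

\subsection{Large deviations upper bound}\label{SS:upper}

We use the Donsker--Varadhan formula \cite[Lemma 1.4.3]{DE}: for $\nu,\mu'\in\Pspace(\PT)$,
\begin{equation}\label{E:DV}
H(\nu,\mu')=\sup_{\phi\in C(\PT)}\Big\{\int\phi\,d\nu-\ln\int e^\phi d\mu'\Big\}.
\end{equation}

\begin{lemma}\label{L:upper}
$\displaystyle\lim_{\rho\downarrow0}\varlimsup_{N\to\infty}\sup_{\|z'-z\|<\rho}\frac1N\ln\Pi_N(\rho,z')\le-\bar H$.
\end{lemma}

\begin{proof}
The $\Types$-marginal of $\nu_\bt$ is $U_N$. So if that of $\nu$ is not $U$, then $\Pi_N=0$ for small $\rho$ and large $N$. Assume now that it is $U$.

Let $F>0$ be a continuous function on $\PT$ with $f_{\nu',z'}\le F$ for all $(\nu',z')$ near $(\nu,z)$. Let $\phi\in C(\PT)$ and $\delta>0$. If $\rho$ is small, then $\sum_n\phi(\pp_n,t_n)\ge N(\int\phi\,d\nu-\delta)$ whenever $\nu_\bt\in B_\rho$. Therefore
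\[
e^{N(\int\phi\,d\nu-\delta)}\,\Pi_N(\rho,z')\le\prod_{n=1}^N\int_\TInt(e^\phi F)(\pp_n,t)\,m(dt)\le\Big(\int e^\phi F\,d(U_N\otimes m)\Big)^N,
\]
where the last step compares a geometric and an arithmetic mean. Since $U_N\to U$ and $\delta$ is arbitrary, the limit in the lemma is at most
\begin{equation}\label{E:upper}
-\int\phi\,d\nu+\ln\int e^\phi F\,d(U\otimes m).
\end{equation}
If $\bar\nu$ has no atom in $[0,T]$, Lemma \ref{L:single}(c) allows $F=f+\eta$ for every $\eta>0$. Let $\eta\downarrow0$ and apply \eqref{E:DV}. If $\bar\nu$ has such an atom, take $F$ constant, as Lemma \ref{L:single}(b) allows. Then $\nu\not\ll U\otimes m$, so by \eqref{E:DV} the infimum of \eqref{E:upper} over $\phi$ is $-\infty$.
\end{proof}

\subsection{Large deviations lower bound}\label{SS:lower}

\begin{lemma}\label{L:lower}
If \eqref{E:seed} holds, then $\displaystyle\varliminf_{\rho\downarrow0}\varliminf_{N\to\infty}\inf_{\|z'-z\|<\rho}\frac1N\ln\Pi_N(\rho,z')\ge-\bar H$.
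\end{lemma}

\begin{proof}
We may assume $\bar H<\infty$. Then $\nu\ll\mu$, so $\nu\{f=0\}=0$ and Lemma \ref{L:single}(c) applies. Fix $\delta\in(0,1)$, and number the names so that $a(\pp_1)=a_N$. Call $\bt$ \emph{good} if its coordinates in $[0,T]$ are distinct and $t_1$ is the smallest of them.

\smallskip
\emph{Step 1: freezing the interaction.} Choose $\gamma\in(0,C^{-1})$ with $\nu\{f\le\gamma\}<\delta$. The set $\{f\le\gamma\}$ is closed. Hence, if $\rho$ is small enough, every $\nu'\in B_\rho$ and every $z'$ with $\|z'-z\|<\rho$ satisfy
\[
\nu'\{f\le\gamma\}<\delta\qquad\text{and}\qquad f_{\nu',z'}\ge e^{-\delta}f\ \text{ on }\{f>\gamma\}.
\]
By Lemma \ref{L:single}(b), the set $\{f\le\gamma\}$ lies in $\Types\times[0,T]$, and there
\[
f_{\nu',z'}(\pp,t)\ge C^{-1}\,\bar\nu'[0,t)\,(\lambda_\circ+\alpha\bar\lambda t+\beta^C)\ge C^{-2}\,\bar\nu'[0,t)\,f(\pp,t).
\]
Suppose that $\bt$ is good and $\nu_\bt\in B_\rho$. The number $j$ of names $n\ge2$ with $f(\pp_n,t_n)\le\gamma$ is less than $\delta N$. For these names the numbers $N\bar\nu_\bt[0,t_n)$ are distinct positive integers, so their product is at least $j!\ge(j/e)^j$. Since $x\ln(eC^2/x)$ increases on $[0,1]$, we obtain
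\begin{equation}\label{E:freeze}
\prod_{n\ge2}f_{\nu_\bt,z'}(\pp_n,t_n)\ge e^{-\delta N}\Big(\frac{j}{eC^2N}\Big)^j\prod_{n\ge2}f(\pp_n,t_n)\ge e^{-N\omega(\delta)}\prod_{n\ge2}f(\pp_n,t_n),
\end{equation}
where $\omega(\delta)=\delta\ln(e^2C^2/\delta)$.

\smallskip
\emph{Step 2: choice of a tilt.} For a function $h$ on $\PT$, write $[h](\pp)=\int_\TInt(hf)(\pp,t)\,m(dt)$. We claim that there is a continuous $h>0$ such that
\begin{equation}\label{E:tilt}
[h]\equiv1,\qquad h\mu\in B_\rho,\qquad\int h\ln h\,d\mu<\bar H+\delta.
\end{equation}
The density $h_0=d\nu/d\mu$ has the last two properties, and $[h_0]=1$ holds $U$-a.e. For $i\ge1$ put $\tilde h_i=(1-1/i)(h_0\wedge i)$ and $h_i=\tilde h_i+1-[\tilde h_i]$. Then $[h_i]\equiv1$, $1/i\le h_i\le(h_0\wedge i)+1$, and $h_i\to h_0$ $\mu$-a.e. By dominated convergence, some $h_i$ satisfies \eqref{E:tilt}. This $h_i$ is the $\mu$-a.e.\ limit of continuous functions $\phi_l$ with values in $[1/i,i+1]$. The functions $\phi_l/[\phi_l]$ are continuous, positive and uniformly bounded, and they converge $\mu$-a.e.\ to $h_i$. One of them therefore satisfies \eqref{E:tilt}.

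\smallskip
\emph{Step 3: change of measure.} Let $\BQ_N$ be the law on $\TInt^N$ under which the coordinates are independent, $t_1$ is uniform on $[N^{-2},2N^{-2}]$, and $t_n$ has $m$-density $(hf)(\pp_n,\cdot)$ for $n\ge2$. As $hf$ is bounded, $\bt$ is good with probability $1-O(1/N)$. For $\phi\in C(\PT)$, the variable $\int\phi\,d\nu_\bt$ has variance $O(1/N)$ and mean
\[
\int\phi hf\,d(U_N\otimes m)+O(1/N)\longrightarrow\int\phi h\,d\mu.
\]
Thus $\nu_\bt\to h\mu$ in probability. By \eqref{E:tilt}, the event
\[
E_N=\Big\{\bt\text{ is good},\ \ \nu_\bt\in B_\rho,\ \ \sum_{n\ge2}\ln h(\pp_n,t_n)\le N(\bar H+\delta)\Big\}
\]
satisfies $\BQ_N(E_N)\to1$. On $E_N$ we compare the integrand of $\Pi_N$ with the density of $\BQ_N$. For the first name, $f_{\nu_\bt,z'}(\pp_1,t_1)\ge a_N/(CN^2)$ by Lemma \ref{L:single}(b), while $t_1$ has density $N^2$. For the others we use \eqref{E:freeze}. This gives
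\[
\Pi_N(\rho,z')\ge\frac{a_N}{CN^4}\,e^{-N(\bar H+\delta+\omega(\delta))}\,\BQ_N(E_N).
\]
The right side does not depend on $z'$. Let $N\to\infty$ using \eqref{E:seed}, then $\rho\downarrow0$, and then $\delta\downarrow0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}\label{SS:end}

Two facts about the factor are needed. The first is that, by Assumption \ref{A:factor}, for each $R$
\begin{equation}\label{E:bracket}
\langle X^N\rangle_T=\eps_N^{2\zeta}\int_0^T\kappa_{\eps_N}(X^N_s)^2ds\longrightarrow0\quad\text{uniformly on the event }\{\|X^N\|\le R\}.
\end{equation}
(The bracket is zero if $\eps_N\equiv0$.) The second is the Freidlin--Wentzell principle, which does not involve the pool and is verified in Subsection \ref{SS:factor}.

\begin{lemma}\label{L:factor}
Under Assumption \ref{A:factor}, $X^N$ satisfies the LDP in $C[0,T]$ with rate function $J$.
\end{lemma}

We also use two general facts about random elements $\xi_N$ of a Polish space \cite[Exercise 4.1.10, Theorem 4.1.11 and Lemma 1.2.18]{DZ}. An LDP implies exponential tightness. Conversely, an exponentially tight sequence satisfies the LDP with rate function $S$ if, at every point $x$,
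\begin{equation}\label{E:local}
\lim_{\rho\downarrow0}\varlimsup_{N\to\infty}\frac1N\ln\BP\{d(\xi_N,x)<\rho\}\le-S(x)\le\lim_{\rho\downarrow0}\varliminf_{N\to\infty}\frac1N\ln\BP\{d(\xi_N,x)<\rho\}.
\end{equation}
The upper bound for closed sets, which is proved by covering a compact set with finitely many balls, uses only the first inequality.

\begin{proof}[Proof of Theorem \ref{T:main}]
Take $\xi_N=(\bnu^N,X^N)$. This sequence is exponentially tight, by Lemma \ref{L:factor} and the compactness of $\Pspace(\PT)$. By Lemma \ref{L:joint},
\[
\BP\big\{\bnu^N\in B_\rho,\ \|X^N-\psi\|<\rho\big\}=\BE\big[\Pi_N(\rho,z^N)\chi_{\{\|X^N-\psi\|<\rho\}}\big].
\]
For large $N$, \eqref{E:bracket} gives $\|z^N-z\|<\rho$ on the event $\{\|X^N-\psi\|<\rho\}$. Hence the right side lies between $\BP\{\|X^N-\psi\|<\rho\}$ times the infimum and the same probability times the supremum of $\Pi_N(\rho,z')$ over $\|z'-z\|<\rho$.

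Suppose first that \eqref{E:seed} holds. Lemmas \ref{L:upper}, \ref{L:lower} and \ref{L:factor} then give \eqref{E:local}, and so $(\bnu^N,X^N)$ satisfies the LDP with rate function
\[
S(\nu,\psi)=\bar H(\nu,\psi)+J(\psi).
\]
The map $\nu\mapsto\bar\nu[0,T]$ is continuous because $\star$ is isolated. By the contraction principle, $L^N_T$ satisfies the LDP with rate function $\ell\mapsto\inf\{S(\nu,\psi):\bar\nu[0,T]=\ell\}$.

In this infimum only measures $\nu=q\cdot(U\otimes m)$ with $\Types$-marginal $U$ matter. They correspond to profiles through $\varphi(\pp,t)=\int_0^tq(\pp,s)ds$ and $q(\pp,\star)=1-\varphi(\pp,T)$. Under this correspondence $\bar\nu[0,t]=\bar\varphi(t)$. If $J(\psi)<\infty$, Lemma \ref{L:single}(a) gives $f_{\nu,(\psi,0)}(\pp,t)=f^\pp_{\bar\varphi,\psi}(t)$, and therefore
\[
\bar H(\nu,\psi)=\int q\ln\frac{q}{f_{\nu,(\psi,0)}}\,d(U\otimes m)=\int_\Types g\big(\varphi(\pp),f^\pp_{\bar\varphi,\psi}\big)U(d\pp).
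\]
So the infimum is $I(\ell)$.

Suppose finally that \eqref{E:seed} fails and the pool is not dormant. Then $a=\beta^C=0$ $U$-a.e., so $I(0)=0$ and $I=\infty$ elsewhere. The upper bound still holds, since Lemma \ref{L:upper} does not use \eqref{E:seed}. It implies that $L^N_T\to0$ in probability, and this is the lower bound.
\end{proof}

\section{Complements}\label{S:Complements}

\subsection{The systematic factor}\label{SS:factor}

In \cite{SS}, Lemma \ref{L:factor} is quoted from \cite[Theorem 2.1]{CF}. That theorem asks for a fixed initial point and for globally uniform convergence of the coefficients. To cover Assumption \ref{A:factor} exactly, we repeat its argument with a localization.

\begin{proof}[Proof of Lemma \ref{L:factor}]
The case $\eps_N\equiv0$ is trivial. Otherwise write $X^N=\mathcal G_N(V)$ with $\mathcal G_N$ Borel. The criterion of \cite[Theorem 4.4]{BD} gives the large deviations principle with speed $\eps_N^{-2\zeta}\sim N/c$ and rate function $J_X$, provided that two conditions hold for each closed ball $D\subset L^2[0,T]$ with the weak topology. The first is that $\Gamma(D)$ is compact, which follows from Assumption \ref{A:factor}. The second is that
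\[
Y^N=\mathcal G_N\Big(V+\eps_N^{-\zeta}\int_0^\cdot u_N\Big)\longrightarrow\Gamma(u)\quad\text{in law}
\]
whenever $u_N$ are predictable $D$-valued controls that converge in law to $u$.

Fix $R>\sup_{u\in D}\|\Gamma(u)\|$. Truncate \eqref{E:skeleton} by extending $\bar b$ and $\bar\kappa$ from $[-R,R]$ continuously by constants. We claim that, for $u\in D$, the truncated equation has no solution other than $\psi=\Gamma(u)$. (This is a case of Kneser's theorem on the connectedness of solution sets.) Its solutions form a compact set, closed under maxima and minima. In this set $\psi$ is isolated, since nearby solutions solve \eqref{E:skeleton}. If there is another solution, there is one that lies above or below $\psi$, say above. Among the solutions $\psi_1\ge\psi$ other than $\psi$, choose one with the least integral. By Carath\'eodory's existence theorem, the truncated differential equation has a solution $\psi_2$ on $[0,T]$ through a point strictly between the graphs of $\psi$ and $\psi_1$. Then $(\psi_2\vee\psi)\wedge\psi_1$ contradicts the choice of $\psi_1$.

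By Girsanov's theorem,
\[
dY^N=\big[b_{\eps_N}(Y^N)+\kappa_{\eps_N}(Y^N)u_N\big]dt+\eps_N^\zeta\kappa_{\eps_N}(Y^N)dV,\qquad Y^N_0=\eps_Nx_\circ.
\]
Stop $Y^N$ when $|Y^N|$ reaches $R$. The stopped martingale term tends to zero uniformly in probability, and the stopped drift term is H\"older-$\frac12$ with a bounded constant. Hence the stopped processes are tight, jointly with $u_N$. By Assumption \ref{A:factor}(1), any limit $(Y,u)$ satisfies \eqref{E:skeleton} until $|Y|$ reaches $R$. That piece of $Y$ extends to a solution of the truncated equation, so it agrees with $\Gamma(u)$. Thus $|Y|$ never reaches $R$ and $Y=\Gamma(u)$. In particular the probability of stopping tends to zero, and the second condition holds.
\end{proof}

\subsection{Proof of Proposition \ref{P:dormant}}

In a dormant pool $a=0$ $U$-a.e., and $a_N\le e^{-\eta N}$ along a subsequence for some $\eta>0$. By exponential tightness and \eqref{E:bracket}, there is an $R$ with $\BP\{\|z^N\|>R\}\le e^{-N}$ for large $N$. Lemma \ref{L:joint} at $\bt=(\star,\dots,\star)$ and Lemma \ref{L:single}(b) give
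\[
\BP\{L^N_T>0\}\le e^{-N}+CT(1+T)Na_N,\qquad\text{so that}\qquad\varliminf_{N\to\infty}\frac1N\ln\BP\{L^N_T>0\}<0.
\]
On the other hand, take $\psi$ with $J(\psi)=0$, and $\varphi(\pp,t)=\delta\beta^Ct$ for small $\delta>0$. Then $\bar\varphi(t)=\delta\bar\beta t$, where $\bar\beta=\int\beta^CdU>0$. By Lemma \ref{L:single}(b), for $U$-a.e.\ $\pp$ the density $f^\pp_{\bar\varphi,\psi}(t)$ is within a fixed factor $C$ of $\delta\beta^C\bar\beta t$. Hence
\[
g\big(\varphi(\pp),f^\pp_{\bar\varphi,\psi}\big)\le\delta\beta^C\int_0^T\ln\frac{C}{\bar\beta t}\,dt-\ln\big(1-C\delta\beta^C\bar\beta T^2\big)=O(\delta).
\]
Therefore $\inf_{\ell>0}I(\ell)=0$, and the lower bound fails. \qed

\subsection{Proof of Proposition \ref{P:smooth}}

Let $(\varphi,\psi)$ have finite cost and $\bar\varphi(T)=\ell$. Let $\nu=q\cdot(U\otimes m)$ correspond to $\varphi$, and put $f=f_{\nu,(\psi,0)}$ and $\bar q(t)=\int q(\pp,t)U(d\pp)$. We shall modify $q$ without changing either marginal of $\nu$, so that $f$ and $\ell$ stay fixed. We have
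\begin{equation}\label{E:split}
\bar H(\nu,\psi)=\int q\ln q\,d(U\otimes m)-\int\ln f\,d\nu,
\end{equation}
and both integrals are finite because $q\ln q$ and $-\ln f$ are bounded below. By Lemma \ref{L:single}(b), $\ln f$ is bounded on $\Types\times\{\star\}$, while on $\Types\times[0,T]$, for some constant $C'$,
\begin{equation}\label{E:logf}
f(\pp,t)\le C'w(\pp),\qquad|\ln f(\pp,t)|\le C'+|\ln w(\pp)|+|\ln t|+|\ln\bar\varphi(t)|.
\end{equation}
Each term of the last sum is $\nu$-integrable on $\Types\times[0,T]$. For $\ln w$ this follows from the first bound. For $\ln t$ it follows from Young's inequality $\frac12\bar q|\ln t|\le\bar q\ln\bar q+e^{|\ln t|/2}$, since $\bar q\ln\bar q$ is integrable by Jensen's inequality. Finally, $\int|\ln\bar\varphi|\,d\bar\varphi\le1$. The first bound also shows that $\ell\le\ell^*$, with equality only if $\varphi(\cdot,T)=\chi_{\{w>0\}}$ $U$-a.e.

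If $\ell<\ell^*$, we first move the defaults away from types with small $w$. Choose $\gamma>0$ with $\nu(\{w\ge\gamma\}\times\{\star\})>0$, and let $\vartheta(\pp)$ be the multiple of $q(\pp,\star)\chi_{\{w\ge\gamma\}}$ with $\int\vartheta\,dU=1$. For $0<\eta<\gamma$ and $t\in[0,T]$ put
\[
q_\eta(\pp,t)=q(\pp,t)\chi_{\{w(\pp)\ge\eta\}}+\vartheta(\pp)\int_{\{w<\eta\}}q(\cdot,t)\,dU,\qquad q_\eta(\pp,\star)=1-\int_0^Tq_\eta(\pp,t)dt.
\]
As $\eta\downarrow0$ we have $\nu(\{w<\eta\}\times[0,T])\to0$. Hence $q_\eta\ge0$ for small $\eta$, and $q_\eta\to q$ a.e. The marginals are unchanged, and $q_\eta\le q+\vartheta\bar q$ on $\Types\times[0,T]$. By \eqref{E:logf} and dominated convergence, both terms of \eqref{E:split} converge. So, when $\ell<\ell^*$, we may assume that $q$ vanishes on $\{w<\eta\}\times[0,T]$ for some $\eta>0$.

We now smooth in the type. Take finitely many smooth functions $\pi_j\ge0$, with supports of diameter at most $\rho$ and with $\int\pi_jdU>0$, whose sum is at most $1$ and equals $1$ on the support of $U$. Put
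\[
q^\rho(\pp,t)=\sum_j\pi_j(\pp)\frac{\int\pi_j\,q(\cdot,t)\,dU}{\int\pi_j\,dU},\qquad\nu^\rho=q^\rho\cdot(U\otimes m).
\]
The corresponding profile has the required form, and the marginals are again unchanged. By Jensen's inequality, the first term of \eqref{E:split} does not increase. As $\rho\downarrow0$ we have $\nu^\rho\to\nu$ weakly, and $\ln f$ is continuous $\nu$-a.e. So the second term converges, provided that $\ln f$ is uniformly integrable with respect to the measures $\nu^\rho$ for small $\rho$.

In \eqref{E:logf}, the terms that depend on $t$ have a fixed law. If $\ell<\ell^*$, then $\ln w$ is uniformly bounded on the support of $\nu^\rho$ in $\Types\times[0,T]$ for small $\rho$. If $\ell=\ell^*$, then by hypothesis $\varphi(\cdot,T)$ agrees a.e.\ with a continuous function, which takes only the values $0$ and $1$ on the support of $U$. For small $\rho$ the smoothing therefore leaves $\varphi(\cdot,T)$ unchanged a.e., and $\ln w$ also has a fixed law on $\Types\times[0,T]$. Uniform integrability follows in both cases. \qed

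\section{Conclusion}\label{S:Conclusion}

Once the joint density of the default times is written down, heterogeneity, contagion and systematic risk can be treated in a single local estimate. The argument gives the large deviations principle for the pair $(\bnu^N,X^N)$ under \eqref{E:seed}, and it shows that the principle of \cite{SS} for $L^N_T$ holds exactly when the pool is not dormant. The square-root dynamics enter only through the densities of Subsection \ref{SS:density}, and the factor only through its own large deviations principle and the smallness of its quadratic variation.

\begin{thebibliography}{99}

\bibitem{AAPR} A. Agazzi, L. Andreis, R. I. A. Patterson and D. R. M. Renger, \emph{Large deviations for Markov jump processes with uniformly diminishing rates}, arXiv:2102.13040.

\bibitem{BC} A. Budhiraja and M. Conroy, \emph{Empirical measure and small noise asymptotics under large deviation scaling for interacting diffusions}, arXiv:1907.07276.

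\bibitem{BD} A. Budhiraja and P. Dupuis, \emph{A variational representation for positive functionals of infinite dimensional Brownian motion}, Probab. Math. Statist. \textbf{20} (2000), 39--61.

\bibitem{CF} A. Chiarini and M. Fischer, \emph{On large deviations for small noise It\^o processes}, Adv. in Appl. Probab. \textbf{46} (2014), 1126--1147; arXiv:1212.3223.

\bibitem{DRST} P. Dai Pra, W. J. Runggaldier, E. Sartori and M. Tolotti, \emph{Large portfolio losses: a dynamic contagion model}, Ann. Appl. Probab. \textbf{19} (2009), 347--394.

\bibitem{DT} P. Dai Pra and M. Tolotti, \emph{Heterogeneous credit portfolios and the dynamics of the aggregate losses}, Stochastic Process. Appl. \textbf{119} (2009), 2913--2944.

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, New York, 1998.

\bibitem{DPS} D. Duffie, J. Pan and K. Singleton, \emph{Transform analysis and asset pricing for affine jump-diffusions}, Econometrica \textbf{68} (2000), 1343--1376.

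\bibitem{DE} P. Dupuis and R. S. Ellis, \emph{A Weak Convergence Approach to the Theory of Large Deviations}, Wiley, New York, 1997.

\bibitem{GSS} K. Giesecke, K. Spiliopoulos and R. B. Sowers, \emph{Default clustering in large portfolios: typical events}, Ann. Appl. Probab. \textbf{23} (2013), 348--385.

\bibitem{Jacod} J. Jacod, \emph{Multivariate point processes: predictable projection, Radon--Nikodym derivatives, representation of martingales}, Z. Wahrsch. Verw. Gebiete \textbf{31} (1975), 235--253.

\bibitem{Kallenberg} O. Kallenberg, \emph{On the existence of universal functional solutions to classical SDE's}, Ann. Probab. \textbf{24} (1996), 196--205.

\bibitem{Survey} K. Spiliopoulos, \emph{Systemic risk and default clustering for large financial systems}, arXiv:1402.5352.

\bibitem{SS} K. Spiliopoulos and R. B. Sowers, \emph{Default clustering in large pools: large deviations}, SIAM J. Financial Math. \textbf{6} (2015), 86--116; arXiv:1311.0498.

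\end{thebibliography}

\end{document}
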